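# AFFINE PAVINGS OF QUIVER MODULI, POINT CONFIGURATIONS AND WEIGHT VARIETIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. In this paper, we prove that the moduli spaces of weighted points in a projective space, and the weight varieties of type A, are paved by affine spaces whenever stability and semistability agree. More generally, we prove Reineke's conjecture on affine pavings of quiver moduli when no vertex of dimension at least three is joined by more than two arrows to vertices of dimension at least two.

## INTRODUCTION.

This paper is concerned with the decomposition of quiver moduli spaces into cells. Let $Q$ be a finite quiver without oriented cycles, $d$ a dimension vector, and $\theta$ a real linear form with $\theta(d)=0$. The pair $(d,\theta)$ is *coprime* if $\theta(e)\ne0$ for every dimension vector $e\le d$ other than $0$ and $d$. In this case, the moduli space $\mathfrak M_\theta(Q,d)$ of $\theta$-stable representations is smooth and projective [10]. It is rational [18], its cohomology is algebraic [11], and its Betti numbers are given by an alternating sum [15]. Reineke [17] conjectured a common explanation: $\mathfrak M_\theta(Q,d)$ should be paved by affine spaces.

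Pavings are known for framed moduli spaces with trivial stability [16, 6]. They are also known when repeated torus localization ends in isolated points (see [20, 3]), for instance when all $d_i=1$. However, localization gives nothing when $Q$ is a tree. This is the case for the classical quotients $(\mathbb P^{r-1})^m/\!/\mathrm{PGL}_r$, and for the quotients of flag varieties by a maximal torus, called weight varieties. We shall settle the question for these spaces, for every $r$ and in every chamber.

The method is wall-crossing. Take an arrow whose source is one-dimensional, and a weighted flag in its target. The image of the arrow is a line $p$. Let $F$ be the largest member of the flag which does not contain $p$. We change the stability by moving weight from $p$ and $F$ to $F+p$. Along this path, the weight of a subrepresentation grows with speed $0$ or $1$. So representations are only lost, never gained. Those lost at a wall are extensions whose classes fill the complement of a hyperplane in a projective space. Hence they form an affine bundle over a product of smaller moduli spaces, and we can argue by induction.

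Our main results are the following.

**Theorem A.** *Let $(d,\theta)$ be coprime. Assume that every vertex $i$ with $d_i\ge3$ is an end of at most two arrows whose other end has dimension at least $2$. Then $\mathfrak M_\theta(Q,d)$ is paved by affine spaces.*

There is no bound on the dimensions, and no condition on the arrows which have a one-dimensional end. In the next two theorems, $r\ge2$, and $Y_1,Y_2$ are varieties of partial flags in $\mathbb C^r$. Either of them may be a point.

**Theorem B.** *Let $X=Y_1\times Y_2\times(\mathbb P^{r-1})^m\times(\check{\mathbb P}^{r-1})^n$. For every ample polarization such that all semistable points are stable, $X/\!/\mathrm{PGL}_r$ is paved by affine spaces.*

**Theorem C.** *Let $T\subset\mathrm{SL}_r$ be the diagonal torus. For every ample $T$-linearized line bundle on $Y_1\times Y_2$ such that all semistable points are stable, $(Y_1\times Y_2)/\!/T$ is paved by affine spaces.*

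In particular, each of these varieties, if nonempty, is a compactification of an affine space. The proof also gives a recursion without subtraction for the Betti numbers.

The cohomology of these quotients has been studied by Kirwan [13], by Hausmann and Knutson [9] for points on the line, and by Goldin [8] for weight varieties. Foth and Hu [7] constructed toric degenerations of weight varieties, and Kinser and Weist [12] constructed cells of indecomposable representations. As far as we know, the pavings in Theorems B and C were not known for general $r$. The description of a wall-crossing by projective bundles of extensions is standard (see [5, 19]). What we add is the choice of the path and the resulting induction. We do not prove Reineke's conjecture in full. For example, quotients of three arbitrary flag varieties are not covered (see Remark 3.7).

We work over $\mathbb C$, and locally closed subsets carry their reduced structure. In section 1, we introduce flagged representations. In section 2, we describe the wall-crossing. In section 3, we deduce the three theorems.

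## 1. Flagged representations and their stability.

In this section, we collect some facts about pavings, and set up the moduli problems on which the induction runs.

### 1.1. Pavings.

**Definition 1.1.** A variety $X$ is *paved* if there are closed subsets $\emptyset=X_0\subset X_1\subset\dots\subset X_s=X$ such that each $X_k\setminus X_{k-1}$ is isomorphic to an affine space. The empty variety is paved. An *affine bundle* is a Zariski locally trivial fibration whose fibers are affine spaces.

**Lemma 1.2.** (i) *A product of paved varieties is paved.*

(ii) *If $X$ has a finite filtration by closed subsets with paved differences, then $X$ is paved.*

(iii) *An affine bundle over a paved variety is paved.*

*Proof.* Parts (i) and (ii) are clear. An affine bundle over $\mathbb A^n$ is isomorphic to a vector bundle by [1], and so it is trivial by [14]. This gives (iii). $\square$

### 1.2. Types and moduli spaces.

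**Definition 1.3.** A *type* $\tau$ consists of the following data:

(a) a finite quiver $Q$ without oriented cycles;

(b) finitely many *chains*, each attached to a vertex and consisting of a finite, possibly empty, totally ordered set of symbols, called its *members*;

(c) integers $d_x\ge0$, not all zero, indexed by the vertices and the members, which weakly increase along each chain and satisfy $d_F\le d_i$ for each member $F$ at $i$;

(d) real numbers $\theta_x$ with $\sum\theta_xd_x=0$, and with $\theta_F>0$ for every member $F$.

A *flagged representation* of type $\tau$ is a representation $V$ of $Q$ with $\dim V_i=d_i$, together with subspaces $V_F\subset V_i$ of dimension $d_F$ for the members $F$ at $i$, increasing along each chain.

A subrepresentation $W\subset V$ is given the subspaces $W_F=W_i\cap V_F$, and $V/W$ is given the subspaces $V_F/W_F$. We put $\theta(e)=\sum\theta_xe_x$ and $\theta(W)=\theta(\dim W)$. Then $V$ is *stable* (respectively, *semistable*) if $\theta(W)<0$ (respectively, $\theta(W)\le0$) for all $0\ne W\subsetneq V$. We call $\tau$ *fine* if the $d_x$ have greatest common divisor $1$ and every semistable representation is stable. A coprime pair is a fine type without chains.

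Let $\widehat Q$ be obtained from $Q$ by making every member a vertex, with one arrow to the next member of its chain. The last member of a chain at $i$ has its arrow to $i$.

**Lemma 1.4.** *The (semi)stable flagged representations of type $\tau$ are exactly the $\theta$-(semi)stable representations of $\widehat Q$ of dimension $d$. Suppose that an arrow $a$ of $Q$ ending at $i$ is redirected so as to end at a member $G$ at $i$. Then the same holds for the resulting quiver and the flagged representations with $\operatorname{im}a\subset V_G$.*

*Proof.* In a representation of either quiver, the kernels of the maps $V_F\to V_i$ form a subrepresentation. Its weight is positive unless it is zero. So these maps are injective in a semistable representation.

Now assume that they are injective. A subrepresentation $W'$ is contained in the flagged subrepresentation $W$ which has the same spaces at the vertices of $Q$. Since the members have positive weights, $\theta(W')\le\theta(W)$, with equality only if $W'=W$. The lemma follows. $\square$

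Let $\tau$ be fine. Only finitely many dimension vectors occur for subrepresentations. So a small change of $\theta$ within the hyperplane $\theta(d)=0$ changes neither the stable nor the unstable representations. Taking $\theta$ rational, we see from Lemma 1.4 and [10] that the stable representations have a smooth projective moduli space $\mathfrak M(\tau)$ with a universal family. We may also take $\theta$ to be *generic*, in the sense that for all integer vectors $e$,

$$\theta(e)=0\iff e\in\mathbb Zd. \tag{1.5}$$

We shall use the standard facts about semistable representations of weight zero [10]. They are closed under extensions, a nonzero map between stable ones is an isomorphism, and the endomorphisms of a stable one are scalars.

### 1.3. Elementary operations.

First of all, we may *tidy* a chain at $i$. We drop the members with $d_F=0$, merge members of equal dimension by adding their weights, and drop a member with $d_F=d_i$ after adding $\theta_F$ to $\theta_i$. This affects neither fineness nor the moduli space. The same is true of adding or deleting an empty chain.

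Next, define the *dual type* $\tau^*$ by reversing all arrows and all chains, keeping the $d_i$, and putting

$$d^*_F=d_i-d_F,\qquad\theta^*_F=\theta_F,\qquad\theta_i^*=-\theta_i-\sum_{F\text{ at }i}\theta_F .$$

**Lemma 1.6.** *If $\tau$ is fine, then so is $\tau^*$, and $\mathfrak M(\tau)\cong\mathfrak M(\tau^*)$.*

*Proof.* Give $V^*$ the subspaces $V_F^\perp$. The subrepresentations of $V^*$ are the $W^\perp$ for $W\subset V$, and $\theta^*(W^\perp)=-\theta(V/W)=\theta(W)$. $\square$

**Lemma 1.7.** *Assume that $b\colon i\to j$ is the only arrow at $i$, and that $d_i,d_j>0$. Assume also that $i$ carries at most one chain, and that this chain is tidy.*

(i) *If there is a stable representation of type $\tau$, then $\theta_i>0$.*

(ii) *Let $\theta_i>0$. Define $\tau'$ by deleting $i$ and $b$, and attaching to $j$ a new chain, formed by the members at $i$ followed by $i$ itself. Then $\tau$ is fine if and only if $\tau'$ is, and in that case $\mathfrak M(\tau)\cong\mathfrak M(\tau')$.*

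*Proof.* (i) Replace $V_i$ by a hyperplane containing the subspaces of its chain. This gives a proper nonzero subrepresentation of weight $-\theta_i$.

(ii) The two types have the same $\widehat Q$, $d$ and $\theta$. Apply Lemma 1.4. $\square$

## 2. Wall-crossing along an arrow with one-dimensional source.

In this section, $\tau$ is a fine type and $\theta$ is generic.

### 2.1. The set-up.

Fix an arrow $a\colon u\to i$ with $d_u=1$, and a chain $F_1<\dots<F_{m-1}$ at $i$, where $m\ge1$. Put $V_{F_0}=0$ and $V_{F_m}=V_i$. Define

$$\mathfrak M_k(\tau)=\{V\in\mathfrak M(\tau)\mid a(V_u)\subset V_{F_k}\},\qquad U_k(\tau)=\mathfrak M_k(\tau)\setminus\mathfrak M_{k-1}(\tau). \tag{2.1}$$

The sets $\mathfrak M_k(\tau)$ are closed, and $\mathfrak M_m(\tau)=\mathfrak M(\tau)$. Moreover, $\mathfrak M_0(\tau)$ is the moduli space of the fine type obtained by deleting $a$.

For the rest of this section, fix $k\ge1$ such that $U=U_k(\tau)$ is nonempty, and write $F=F_{k-1}$. If $V$ is any representation of type $\tau$ with

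$$a(V_u)\subset V_{F_k}\quad\text{and}\quad a(V_u)\not\subset V_F, \tag{2.2}$$

then we put $V_G=V_F\oplus a(V_u)$. We regard $G$ as a new member of the chain, placed immediately after $F$ (or first, if $k=1$). We do this even if $V_G=V_{F_k}$.

A primed vector $x'$ will have a $G$-coordinate, and $x$ is the same vector with this coordinate omitted. Thus $d'$ is given by $d_G=d_F+1$. We put $x_F=0$ when $k=1$. Define

$$\delta(x')=x_G-x_F-x_u,\qquad\theta^t(x')=\theta(x)+t\,\delta(x').$$

Then $\theta^t(d')=0$. The form $\theta^t$ gives $G$ the weight $t$, and lowers the weights of $F$ and $u$ by $t$. Let $t_0=\theta_F$ if $k\ge2$, and $t_0=\infty$ if $k=1$. All members have positive weight for $0<t<t_0$.

**Lemma 2.3.** *Let $V$ satisfy (2.2). Then $\delta(W)\in\{0,1\}$ for every subrepresentation $W$. If $\delta(W)=1$, then $W\ne0$ and $W_u=0$. There exists $W$ with $\delta(W)=1$.*

*Proof.* Since $V_F$ is a hyperplane in $V_G$, the number $\dim W_G-\dim W_F$ is $0$ or $1$. If $W_u\ne0$, then $a(V_u)$ lies in $W_G$ but not in $W_F$, so $\delta(W)=0$. This proves the first two assertions.

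For the last one, let $W_v=V_v$ if $v$ can be reached from $i$ by an oriented path, possibly trivial, and let $W_v=0$ otherwise. Since $Q$ has no oriented cycles, $W_u=0$. Hence $\delta(W)=1$. $\square$

### 2.2. The walls.

For $V\in U$, define the positive real number

$$t(V)=\min\{-\theta(W)\mid W\subset V,\ \delta(W)=1\}.$$

**Lemma 2.4.** (i) *Let $V\in U$ and $t>0$. Then $\theta^t(W)<0$ for all $0\ne W\subsetneq V$ if and only if $t<t(V)$. The same holds with both inequalities weak.*

(ii) *The function $t(V)$ takes finitely many values, and $t_0$ is not one of them.*

(iii) *For every real $t$ with $0<t\le t_0$, the set $\{V\in U\mid t(V)\le t\}$ is closed in $U$.*

*Proof.* (i) This follows from Lemma 2.3 and the stability of $V$.

(ii) Finiteness is clear. Assume that $k\ge2$, that $\delta(W)=1$, and that $-\theta(W)=\theta_F$. Add $1$ to the $F$-coordinate of $\dim W$. We obtain a nonzero vector of weight zero whose $u$-coordinate vanishes. Since $d_u=1$, this contradicts (1.5).

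(iii) By (i), the set consists of those $V$ which have a proper nonzero subrepresentation with $\theta^t(W)\ge0$. Consider the relative Grassmannian of subrepresentations of the underlying representations of $Q$. It is proper over $U$. On each of its components, the functions $\dim(W_v\cap V_x)$, for members $x$ at $v$, are upper semicontinuous. They enter $\theta^t(W)$ with nonnegative coefficients. So the condition $\theta^t(W)\ge0$ is closed, and so is its image in $U$. $\square$

A *wall* is a value $t<t_0$ of the function $t(V)$. For a wall $t$, put $S_t=\{V\in U\mid t(V)=t\}$. Also put $S_+=\{V\in U\mid t(V)>t_0\}$. By Lemma 2.4, $U$ has a filtration by closed subsets whose differences are the $S_t$ and $S_+$. If $k=1$, then $S_+$ is empty.

Fix a wall $t$. Choose $V\in S_t$ and $W\subset V$ with $\delta(W)=1$ and $\theta(W)=-t$. Let $e'=\dim W$ and $f'=d'-e'$. Then

$$e_u=0,\quad e_G=e_F+1,\qquad f_u=1,\quad f_G=f_F. \tag{2.5}$$

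Let $\tau_t^1$ and $\tau_t^2$ be the types with the additional member $G$, the weights $\theta^t$, and the dimension vectors $e'$ and $f'$ respectively.

**Lemma 2.6.** *The vector $e'$ depends only on $t$. The types $\tau^1_t$ and $\tau_t^2$ are fine.*

*Proof.* Since $t=-\theta(e)$, we have $\theta^t(x')=\theta(x-\delta(x')e)$. Use (1.5) and compare the $u$-coordinates. For integer vectors $x'$, we get

$$\theta^t(x')=0\iff x=\delta(x')\,e+x_u\,d. \tag{2.7}$$

If $x'$ comes from another choice of $V$ and $W$, then $\delta(x')=1$ and $x_u=0$. Hence $x'=e'$.

Next, let $x'$ be the dimension vector of a subrepresentation of weight zero. In a representation of type $\tau_t^1$, we have $x_u=0$ and $\delta(x')\in\{0,1\}$, so $x\in\{0,e\}$. In one of type $\tau_t^2$, we have $x_G=x_F$, so $\delta(x')=-x_u$ and $x=x_uf\in\{0,f\}$. Thus semistable representations of either type are stable. By (2.5), both $e'$ and $f'$ are indivisible. $\square$

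### 2.3. Representations destabilized at a wall.

The following is the main result of this section. The set $\mathfrak M_{k-1}(\tau_t^2)$ is formed with the same arrow and the same chain. It consists of the stable $C$ with $a(C_u)\subset C_F=C_G$.

**Proposition 2.8.** *For every wall $t$, the stratum $S_t$ is an affine bundle over*

$$Y=\mathfrak M(\tau^1_t)\times\mathfrak M_{k-1}(\tau_t^2).$$

*Proof.* Form the quiver $\widehat Q$ with $G$ included, and redirect $a$ so that it ends at $G$. Call the result $R$. For $(B,C)\in Y$, Lemma 1.4 shows that $B$ and $C$ are $\theta^t$-stable representations of $R$. They are not isomorphic, so

$$\operatorname{Hom}_R(B,C)=\operatorname{Hom}_R(C,B)=0. \tag{2.9}$$

Using the universal families, we get the usual map of vector bundles on $Y$,

$$\bigoplus_x\operatorname{Hom}(C_x,B_x)\longrightarrow\bigoplus_{b\colon x\to y}\operatorname{Hom}(C_x,B_y),$$

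where $x$ runs over the vertices and $b$ over the arrows of $R$. By (2.9), it is injective on every fiber. Its cokernel is a vector bundle $\mathcal E$ with fibers $\operatorname{Ext}^1_R(C,B)$.

For a representation $V$ of $R$, let $\varphi_V\colon V_F\oplus V_u\to V_G$ be the sum of the maps ending at $G$. By (2.5), $\varphi_B$ is injective with one-dimensional cokernel. Also, $\varphi_C$ is surjective, and its kernel projects isomorphically onto $C_u$. For an extension

$$0\to B\to V\to C\to0 \tag{2.10}$$

with class $\xi$, the snake lemma gives a map $\lambda(\xi)\colon\ker\varphi_C\to\operatorname{coker}\varphi_B$. The map $\varphi_V$ is an isomorphism if and only if $\lambda(\xi)\ne0$.

Explicitly, $\lambda(\xi)$ is induced by the components of a cocycle for $\xi$ on the arrows ending at $G$. So $\lambda$ is a homomorphism from $\mathcal E$ to a line bundle. It is surjective, because the component $C_u\to B_G$ on $a$ is arbitrary. Therefore

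$$P=\mathbb P(\mathcal E)\setminus\mathbb P(\ker\lambda)$$

is an affine bundle over $Y$, where $\mathbb P$ denotes the bundle of lines. We shall construct inverse morphisms between $P$ and $S_t$.

First, take an extension (2.10) with $\lambda(\xi)\ne0$. Then $V$ is $\theta^t$-semistable, and $V_G=V_F\oplus a(V_u)$. Forgetting $G$, we obtain a representation of type $\tau$ which satisfies (2.2). For $0\ne W\subsetneq V$, Lemma 2.3 gives

$$\theta(W)=\theta^t(W)-t\,\delta(W)\le0 .$$

The inequality is strict by (1.5), so $V\in U$. We have $t(V)\ge t$ by Lemma 2.4 (i), and the subrepresentation $B$ shows that $t(V)=t$. Locally on $P$, the extensions are given by regular families of cocycles. Hence we get a morphism $P\to S_t$.

Conversely, let $V\in S_t$. It is a $\theta^t$-semistable representation of $R$. By Lemma 2.6, it has a subrepresentation $W$ of dimension $e'$. For any such $W$, both $W$ and $V/W$ are semistable, and hence stable. Thus $(W,V/W)\in Y$. If $W'$ is another one, then $W'\to V/W$ vanishes by (2.9), so $W'=W$.

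Now consider the relative Grassmannian over $S_t$ of $R$-subrepresentations of dimension $e'$. Each fiber has one point, and its tangent space there is $\operatorname{Hom}_R(W,V/W)=0$. So the projection to $S_t$ is proper, and its fibers are reduced points. It is therefore a surjective closed immersion. Since $S_t$ is reduced, it is an isomorphism.

Thus $W$ and $V/W$ form families over $S_t$, and they define a morphism $S_t\to Y$. Locally on $S_t$, they are isomorphic to the pull-backs of the universal families, uniquely up to units. The extension class then defines a morphism $S_t\to P$. The two morphisms are inverse to each other on points, and both varieties are reduced. Hence $S_t\cong P$. $\square$

### 2.4. Representations which survive all the walls.

In this subsection, $k\ge2$. At $t=t_0$, the member $F$ has weight zero. Let $\tau^+$ be the type obtained by inserting $G$, deleting $F$, and using the weights $\theta^{t_0}$. Then $G$ is the $(k-1)$-th member of the chain of $\tau^+$.

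**Proposition 2.11.** *The type $\tau^+$ is fine, and $S_+$ is an affine bundle over $U_{k-1}(\tau^+)$.*

*Proof.* We have $\theta^{t_0}(x')=\theta(y)$, where $y$ is obtained from $x$ by replacing $x_F$ with $x_G-x_u$. By (1.5), no proper nonzero subrepresentation of a representation of type $\tau^+$ has weight zero. Since $d_u=1$, the type $\tau^+$ is fine.

Let $V\in S_+$. Replace $V_F$ by $V_G$. By Lemma 2.4 (i), we obtain a stable representation $V^+$ of type $\tau^+$. The line $a(V_u)$ lies in $V_G$ but not in $V_{F_{k-2}}$. So $V^+\in U_{k-1}(\tau^+)$.

Conversely, let $V^+\in U_{k-1}(\tau^+)$. Choose any hyperplane $V_F\subset V_G$ which contains $V_{F_{k-2}}$ but not $a(V_u)$. This gives a representation $V$ of type $\tau$ which satisfies (2.2). For $0\neq W\subsetneq V$, we have

$$\theta(W)=\theta^{t_0}(W)-t_0\,\delta(W)<0 .$$

Hence $V\in U$, and $V\in S_+$ by Lemma 2.4 (i).

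Both constructions work in families. They identify $S_+$ with the bundle of such hyperplanes. This is a torsor under the vector bundle with fibers

$$\operatorname{Hom}\bigl(V_G/(V_{F_{k-2}}\oplus a(V_u)),\,V_u\bigr),$$

so it is an affine bundle. $\square$

## 3. Pavings of the moduli spaces.

In this section, we combine the results of section 2 with the operations of subsection 1.3. We then apply the result to quivers, to configurations, and to weight varieties.

### 3.1. Moduli of flagged representations.

Call a vertex $i$ *thick* if $d_i\ge2$. Let $c_i$ be the number of chains at $i$.

**Definition 3.1.** A fine type is *admissible* if the following conditions hold:

(a) the thick vertices and the arrows between them form a forest;

(b) if $d_i\ge3$, then $c_i$ plus the number of arrows joining $i$ to thick vertices is at most $2$.

Conditions (a) and (b) do not involve the members of the chains. They persist when we dualize, delete an arrow, or lower the $d_i$.

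**Theorem 3.2.** *Let $\tau$ be admissible. Then $\mathfrak M(\tau)$ is paved. So are the sets $\mathfrak M_k(\tau)$ of (2.1), for every arrow with one-dimensional source and every chain at its target.*

*Proof.* Put

$$N(\tau)=2\sum_id_i+3\sum_i\max(c_i-1,0),$$

where $i$ runs over the vertices. We use induction on $N(\tau)$ and, for fixed $N(\tau)$, on the number of arrows. Each of the three steps below is carried out for all admissible types with the given values of these two numbers.

Step 1: every $U_k(\tau)$ is paved. We use induction on $k$. We may assume that $U_k(\tau)$ is nonempty and that $\theta$ is generic. For a wall $t$, the types $\tau_t^1$ and $\tau_t^2$ are admissible by Lemma 2.6, and they have smaller $N$. So $S_t$ is paved by Proposition 2.8 and Lemma 1.2.

If $k=1$, then $S_+$ is empty. If $k\ge2$, then $\tau^+$ is admissible, with the same $N$ and the same arrows as $\tau$. So $U_{k-1}(\tau^+)$ is paved, and so is $S_+$ by Proposition 2.11. By Lemmas 2.4 and 1.2 (ii), $U_k(\tau)$ is paved.

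Step 2: every $\mathfrak M_k(\tau)$ is paved. Indeed, $\mathfrak M_0(\tau)$ is the moduli space of an admissible type with the same $N$ and fewer arrows. Now apply Step 1 and Lemma 1.2 (ii).

Step 3: $\mathfrak M(\tau)$ is paved. We may delete the vertices of dimension zero, and assume that $\mathfrak M(\tau)$ is nonempty. Then $Q$ is connected. If $Q$ is a single vertex of dimension $1$, then $\mathfrak M(\tau)$ is a point. Otherwise, we choose a vertex $i$ as follows. If there are no thick vertices, then $i$ is arbitrary. If there are, then by (a) we may take for $i$ a thick vertex which is joined to thick vertices by at most one arrow.

Case 1: an arrow joins $i$ to a vertex $u$ with $d_u=1$. By Lemma 1.6, we may assume that it points from $u$ to $i$. If $c_i=0$, then attach an empty chain to $i$. This does not change $N$, and the type remains admissible by the choice of $i$. Now $\mathfrak M(\tau)=\mathfrak M_m(\tau)$ is paved by Step 2.

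In the remaining cases, $i$ is thick and is an end of at most one arrow.

Case 2: $d_i=2$ and $c_i\ge2$. Tidy one of the chains at $i$. If it becomes empty, delete it. Otherwise it has a single member, of dimension $1$. By Lemma 1.7 (ii), we may replace it with a new vertex of dimension $1$ and an arrow to $i$. In either event, the new type is admissible and has smaller $N$.

Case 3: we are not in Case 2, and an arrow joins $i$ to a vertex $j$. Then $j$ is thick and $c_i\le1$. After dualizing if necessary and tidying, Lemma 1.7 applies. It replaces $i$ and its arrow by a chain at $j$. The sum in (b) is unchanged at $j$, so the new type is admissible. The number $N$ drops by at least $2d_i-3>0$.

Case 4: we are not in Case 2, and $i$ is the only vertex. Then $c_i\le2$. Two flags in a vector space have a common adapted basis. Since $d_i\ge2$, every flagged representation is decomposable, and none is stable. So this case does not occur. $\square$

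### 3.2. Moduli of quiver representations.

We recall Weist's localization theorem [20] (see also [3]). Let $Q_0$ and $Q_1$ be the sets of vertices and arrows of $Q$. Let $Q^{ab}$ be the quiver with vertex set $Q_0\times\mathbb Z^{Q_1}$, and with an arrow $(i,\chi)\to(j,\chi+\epsilon_b)$ for every $b\colon i\to j$ and every $\chi$. Here $\epsilon_b$ is the basis vector indexed by $b$. The torus $(\mathbb C^*)^{Q_1}$ acts on $\mathfrak M_\theta(Q,d)$ by scaling the arrows. Its fixed locus is the disjoint union of the spaces $\mathfrak M_{\tilde\theta}(Q^{ab},\tilde d)$. Here $\tilde\theta$ is the pull-back of $\theta$, and $\tilde d$ runs, up to translation, over the dimension vectors with $\sum_\chi\tilde d_{(i,\chi)}=d_i$.

**Theorem 3.3.** *Under the hypotheses of Theorem A, $\mathfrak M_\theta(Q,d)$ is paved.*

*Proof.* We may assume that all $d_i>0$. If the underlying graph of $Q$ is a forest, then we have an admissible type without chains, and Theorem 3.2 applies.

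In general, we use induction on $\sum_id_i-|Q_0|$, and then on $|Q_1|$. Assume that the underlying graph has a cycle. Apply the theorem of Białynicki-Birula [2] to a general one-parameter subgroup of $(\mathbb C^*)^{Q_1}$. It gives a filtration of $\mathfrak M_\theta(Q,d)$ by closed subsets whose differences are affine bundles over the components of the fixed locus. So it suffices to pave each $\mathfrak M_{\tilde\theta}(Q^{ab},\tilde d)$.

The support of $\tilde d$ has no oriented cycles, and $(\tilde d,\tilde\theta)$ is coprime. The arrows at $(i,\chi)$ correspond bijectively to those at $i$, and $\tilde d_{(i,\chi)}\le d_i$. Hence the hypothesis of Theorem A holds for $\tilde d$.

If the support has more than $|Q_0|$ vertices, then the induction hypothesis applies. Otherwise, each vertex of $Q$ has exactly one lift in the support, and each arrow has at most one. The arrows of a cycle cannot all lift, since the signed sum of their vectors $\epsilon_b$ is nonzero. So the support has fewer arrows than $Q$, and the induction hypothesis applies again. $\square$

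### 3.3. Configurations and weight varieties.

An ample line bundle on a product of flag varieties of $\mathbb C^r$ amounts to a positive integer $w_F$ for each subspace $V_F$ in each of the flags. For $W\subset\mathbb C^r$, put

$$w(W)=\sum_Fw_F\dim(W\cap V_F).$$

**Theorem 3.4.** *Under the hypotheses of Theorem B, $X/\!/\mathrm{PGL}_r$ is paved.*

*Proof.* By the numerical criterion (see Chapter 11 of [4]), a point of $X$ is stable if and only if

$$w(W)<\frac{\dim W}{r}\,w(\mathbb C^r)$$

for all $0\ne W\subsetneq\mathbb C^r$. It is semistable if and only if the weak inequalities hold. This is stability for a type with one vertex, of weight $-w(\mathbb C^r)/r$, and with $m+n+2$ chains.

If $m+n=0$, then there is no stable point, as in Case 4 above. Otherwise the type is fine, and its moduli space is $X/\!/\mathrm{PGL}_r$. By Lemma 1.7 (ii), each of the $m$ points may be replaced by a one-dimensional vertex. By Lemma 1.6, so may each of the $n$ hyperplanes. Two chains remain, so the resulting type is admissible. Apply Theorem 3.2. $\square$

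**Theorem 3.5.** *Under the hypotheses of Theorem C, $(Y_1\times Y_2)/\!/T$ is paved.*

*Proof.* The linearization is given by the $w_F$ and by rational numbers $\nu_1,\dots,\nu_r$ with sum $w(\mathbb C^r)$. The Hilbert–Mumford weight of a point is linear on each Weyl chamber of one-parameter subgroups of $T$, so it suffices to test the edges of these chambers. Thus a point is stable if and only if

$$w(\mathbb C^I)<\sum_{l\in I}\nu_l$$

for all proper nonzero coordinate subspaces $\mathbb C^I$. It is semistable if and only if the weak inequalities hold.

Consider the following type. It has a vertex $i$ of dimension $r$, carrying the two chains with the weights $w_F$. It has one-dimensional vertices $u_1,\dots,u_r$, each with one arrow to $i$. Put $\theta_i=-K$ and $\theta_{u_l}=K-\nu_l$, where $K>w(\mathbb C^r)+\sum|\nu_l|$. For a subrepresentation $W$, let $I=\{l\mid W_{u_l}\ne0\}$. Then

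$$\theta(W)=K\,(|I|-\dim W_i)+w(W_i)-\sum_{l\in I}\nu_l .$$

If the images of the $r$ arrows do not span $V_i$, then the subrepresentation generated by the $V_{u_l}$ has positive weight. If they do span, then they give coordinates on $V_i$, and $W_i\supset\mathbb C^I$. In that case $\theta(W)<0$ unless $W_i=\mathbb C^I$.

It follows that the (semi)stable representations are the pairs consisting of a basis and a $T$-(semi)stable point of $Y_1\times Y_2$. So the type is fine, and its moduli space is $(Y_1\times Y_2)/\!/T$. It is admissible, and Theorem 3.2 applies. $\square$

*Example* 3.6. Take five points $p_1,\dots,p_5$ on $\mathbb P^1$, with generic weights close to $1$ and $w_1<w_2$. The quotient is the del Pezzo surface of degree $5$. Let $p_1$ form the chain, and let $p_2$ be the image of $a$. Then $\mathfrak M_0$ is empty, and $\mathfrak M_1=\{p_1=p_2\}\cong\mathbb P^1$.

For $k=2$, there are three walls, all near $t=1/2$. Their strata are the affine lines $\{p_j=p_l,\ p_1\ne p_2\}$ for $3\le j<l\le5$. The stratum $S_+$ is an $\mathbb A^1$-bundle over $\mathbb P^1$. Altogether we get one point, five affine lines, and one affine plane.

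*Remark* 3.7. The hypothesis $d_u=1$ is essential in Lemma 2.3. For a source of larger dimension, the analogue of $\delta(W)$ can be $2$ or more. The linear form $\lambda$ in Proposition 2.8 is then replaced by a square matrix of linear forms, and the locus where that matrix is invertible is not an affine space. This is why we cannot merge two arbitrary flags into one, and why our argument does not reach the general case of Reineke's conjecture.

## REFERENCES.

1. H. Bass, E. H. Connell, D. L. Wright, *Locally polynomial algebras are symmetric algebras*, Invent. Math. 38 (1976/77).
2. A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973); *Some properties of the decompositions of algebraic varieties determined by actions of a torus*, Bull. Acad. Polon. Sci. 24 (1976).
3. M. Boos, H. Franzen, *Weight spaces and attracting sets for torus actions on quiver moduli*, Bull. London Math. Soc. 54 (2022).
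4. I. Dolgachev, *Lectures on invariant theory*, Cambridge University Press, 2003.
5. I. Dolgachev, Y. Hu, *Variation of geometric invariant theory quotients*, Publ. Math. IHÉS 87 (1998).
6. J. Engel, M. Reineke, *Smooth models of quiver moduli*, Math. Z. 262 (2009).
7. P. Foth, Y. Hu, *Toric degenerations of weight varieties and applications*, arXiv:math/0406329.
8. R. F. Goldin, *The cohomology ring of weight varieties and polygon spaces*, Adv. Math. 160 (2001).
9. J.-C. Hausmann, A. Knutson, *The cohomology ring of polygon spaces*, Ann. Inst. Fourier 48 (1998).
10. A. D. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994).
11. A. D. King, C. H. Walter, *On Chow rings of fine moduli spaces of modules*, J. Reine Angew. Math. 461 (1995).
12. R. Kinser, T. Weist, *Tree normal forms for quiver representations*, Doc. Math. 24 (2019).
13. F. Kirwan, *Cohomology of quotients in symplectic and algebraic geometry*, Princeton University Press, 1984.
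14. D. Quillen, *Projective modules over polynomial rings*, Invent. Math. 36 (1976).
15. M. Reineke, *The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli*, Invent. Math. 152 (2003).
16. M. Reineke, *Cohomology of noncommutative Hilbert schemes*, Algebr. Represent. Theory 8 (2005).
17. M. Reineke, *Moduli of representations of quivers*, in: Trends in representation theory of algebras and related topics, European Mathematical Society, 2008.
18. A. Schofield, *Birational classification of moduli spaces of representations of quivers*, Indag. Math. 12 (2001).
19. M. Thaddeus, *Geometric invariant theory and flips*, J. Amer. Math. Soc. 9 (1996).
20. T. Weist, *Localization in quiver moduli spaces*, Represent. Theory 17 (2013).
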